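\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}

\newcommand{\mso}{\textsc{mso}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\bag}{\mathsf{bag}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\parent}{\mathsf{parent}}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{Optimizing tree decompositions in MSO by minimizing length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boja\'nczyk and Pilipczuk [STACS 2017, LMCS 2022] proved that for every $k$
some \mso transduction turns tree decompositions of width at most $k$ into tree
decompositions of optimum width. We give a short, self-contained proof of this
theorem. The original argument repairs an optimum-width elimination forest once
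for each node of the input decomposition. We instead choose a forest whose edges,
routed through the input decomposition, have the least total length. An exchange
of three edges shows that this forest has bounded congestion at all nodes at
once, and hence can be guessed in \mso. The number of colors needed for the guess
drops from $\Oh(k^7)$ to $\Oh(k^4)$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a graph comes with a tree decomposition of width $k$, and that we
want one whose width is as small as possible. For fixed $k$, Bodlaender and
Kloks~\cite{BK96} showed how to find it in linear time. Boja\'nczyk and
Pilipczuk~\cite{BP22} showed that it can also be defined in logic: it is the
output of an \emph{\mso transduction} that depends only on $k$. Combined with
their earlier work~\cite{BP16}, this gives a transduction that produces an
optimum-width decomposition from a graph of bounded treewidth alone.

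The algorithm rests on \emph{typical sequences}, which are due to Bodlaender and
Kloks and, independently, to Lagergren and Arnborg~\cite{LA91}; see Althaus and
Ziegler~\cite{AZ19} for a simplified account. In~\cite{BP22} their role is played
by the \emph{Dealternation Lemma}, which provides an optimum-width elimination
forest in which each subtree of the input decomposition occupies few pieces. A
version for a single separation goes back to Courcelle and
Lagergren~\cite{CL96}, and there are variants for path
decompositions~\cite{Boj21} and rank decompositions~\cite{KS24}. As far as we
know, the argument of~\cite{BP22} has remained the only proof of the transduction
theorem.

That argument goes through the nodes of the input decomposition bottom-up and
rebuilds the elimination forest at each of them. Much of its length comes from
carrying out a complete repair at one node while preserving the repairs made
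before. This takes a calculus of forest and context factors, a lemma on shuffling
words, and a Local Dealternation Lemma with preservation conditions.

\para{Our results.}
We prove the main theorem of~\cite{BP22} in full (Theorem~\ref{thm:main}) without
any of these tools. The proof uses only the definitions of tree decompositions
and \mso transductions. It also gives a better bound: the output is encoded by a
coloring with $\Oh(k^4)$ colors, where the Conflict Lemma of~\cite{BP22} uses
$\Oh(k^7)$.

\para{Proof techniques.}
Place each vertex of the graph at the highest node of the input decomposition
whose bag contains it. Each edge of an elimination forest then becomes a path in
the decomposition. Among the reduced elimination forests of optimum width, take
one for which these paths have the least total length. If too many vertices sent
paths through one node, then two consecutive blocks of the forest could be
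exchanged without increasing the width, and by the triangle inequality the total
length would drop. Thus we only need one improving step, and we never have to
track what this step does at the other nodes.

The new ingredient is this choice of the forest. The framework of reduced
elimination forests and stains, and the encoding of stains in \mso, are taken
from~\cite[Sections~3--5 and~7.3]{BP22}. The exchange is the elementary move
behind typical sequences, and appears as a swap of blocks in a word
in~\cite[Section~7.1]{BP22}. Our Claims~\ref{cl:cover} and~\ref{cl:branches} have
counterparts in Sections~7.5 and~7.3 of that paper. Extremal choices of
decompositions are familiar from the work on lean tree
decompositions~\cite{Tho90,BD02}, and the way we reconnect three edges is a 3-opt
move for travelling salesman tours~\cite{Lin65}.

\section{Preliminaries and statement of the main result}\label{sec:prelim}

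\para{Graphs, forests and tree decompositions.}
Graphs are finite and undirected. For a set $Y$ of vertices of a graph $G$, let
$N(Y)$ be the set of vertices outside $Y$ that have a neighbor in $Y$, and let
$N[Y]=Y\cup N(Y)$. We call $Y$ \emph{connected} if it is nonempty and $G[Y]$ is
connected.

Forests are rooted, and each node counts as its own ancestor and descendant. A
\emph{subtree} is a nonempty connected subgraph of a forest, and its \emph{top}
is its node of least depth.
\begin{itemize}
\item[(P1)] If subtrees $S$ and $S'$ intersect, and the top of $S'$ is at most as
deep as the top of $S$, then $S'$ contains the top of $S$.
\end{itemize}
Indeed, the path from a common node up to the top of $S'$ visits the top of $S$.

A \emph{tree decomposition} $t=(T,\bag)$ of $G$ assigns a nonempty set
$\bag(x)\subseteq V(G)$ to each node $x$ of a forest $T$. Each edge must have
both ends in some bag, and for each vertex $v$ the nodes whose bags contain $v$
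must form a subtree. We write $\phi_t(v)$ for the top of this subtree. The
\emph{width} of $t$ is the largest size of a bag minus one. It is \emph{optimum}
if $G$ has no decomposition of smaller width, and then it is called the
\emph{treewidth} of $G$. The subtrees of adjacent vertices intersect, which gives
the following.
\begin{itemize}
\item[(P2)] The nodes whose bags meet a given connected set form a subtree of $T$.
\end{itemize}

\para{Relational structures and MSO.}
We represent tree decompositions as in~\cite{BP22}. The universe consists of the
vertices of $G$, the edges of $G$, and the nodes of $T$. There are three binary
relations: incidence in $G$, the descendant relation of $T$, and membership of a
vertex in the bag of a node. In particular, siblings are not ordered, and there
may be arbitrarily many of them. Formulas of monadic second-order logic (\mso)
quantify over elements and sets of elements. An \mso transduction is a
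nondeterministic transformation of structures described by such formulas; we
recall the definition in Section~\ref{sec:construction}.

\para{The main result.}
Our goal is the following theorem of Boja\'nczyk and Pilipczuk.

\begin{thm}[{\cite[Theorem~2.1]{BP22}}]\label{thm:main}
Let $k\geq 0$ be an integer. There is an \mso transduction from tree
decompositions to tree decompositions with the following properties:
\begin{itemize}
\item it has an output on every input of width at most $k$; and
\item on any input $t$, all its outputs are optimum-width tree decompositions of
the graph underlying $t$.
\end{itemize}
\end{thm}

\para{Structure of the paper.}
Section~\ref{sec:exchange} introduces elimination forests and states the Exchange
Lemma. Section~\ref{sec:congestion} uses this lemma to bound the congestion of a
shortest forest, and Section~\ref{sec:construction} derives
Theorem~\ref{thm:main}. The Exchange Lemma is proved in
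Section~\ref{sec:exchange-proof}.

\section{Exchanges}\label{sec:exchange}

\para{Elimination forests.}
An \emph{elimination forest} of $G$ is a forest $F$ on the set $V(G)$ such that
every edge of $G$ joins a vertex to one of its ancestors. Let $D(v)$ be the set
of descendants of $v$ in $F$, and define the \emph{weight} of $v$ by
\[
\wt(v)=|N(D(v))|.
\]
Here and below, neighborhoods and connected sets refer to $G$. Note that
$N(D(v))$ consists of strict ancestors of $v$. The \emph{width} of $F$ is the
largest weight of a vertex.

Giving each $v$ the bag $\{v\}\cup N(D(v))$ turns $F$ into a tree decomposition
of the same width, said to be \emph{induced} by $F$. Indeed, an edge of $G$ lies
in the bag of its lower end. Moreover, if $u$ is in the bag of some $v\neq u$,
then $v$ is a strict descendant of $u$, and $u$ is also in the bag of the parent
of $v$.

We call $F$ \emph{reduced} if every vertex $u$ has a neighbor in $D(v)$ for each
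child $v$ of $u$. Induction from the leaves gives the following.
\begin{itemize}
\item[(P3)] In a reduced elimination forest every set $D(u)$ is connected, and so
is $D(u)\setminus D(v)$ for every child $v$ of $u$.
\end{itemize}
The next lemma is well known.

\begin{lem}\label{lem:exists}
Every graph has a reduced elimination forest of width equal to its treewidth.
\end{lem}

\begin{proof}
Let $s$ be an optimum-width tree decomposition of $G$. To build a tree on a
connected set $C$, pick $v\in C$ with $\phi_s(v)$ of least depth, make it the
root, and attach below it the trees built recursively on the components of
$G[C]-v$. Doing this for every component of $G$ yields a forest $F$. It is an
elimination forest, because the ends of an edge stay in the same set until one of
them is picked. It is reduced, because $v$ has a neighbor in every component of
$G[C]-v$.

Fix a vertex $v$. By (P2), the nodes of $s$ whose bags meet $D(v)$ form a subtree
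$S$, and by the choice of $v$ its top is $\phi_s(v)$. Let $u\in N(D(v))$. The
subtree of nodes whose bags contain $u$ intersects $S$. Its top $\phi_s(u)$ is at
most as deep as $\phi_s(v)$, since $u$ was picked from a set containing $v$. By
(P1), $u$ is in the bag of $\phi_s(v)$. So this bag contains
$\{v\}\cup N(D(v))$, and $F$ is no wider than $s$.
\end{proof}

\para{Exchange Lemma.}
Let $a'a$, $b'b$, $c'c$ be three distinct edges that occur in this order on a
downward path of $F$. We always write the parent first, and we allow $a=b'$ and
$b=c'$. These edges delimit two \emph{blocks}
\[
A=D(a)\setminus D(b)\qquad\text{and}\qquad B=D(b)\setminus D(c).
\]
The \emph{exchange} replaces the three edges by $a'b$, $c'a$, $b'c$ and keeps all
other edges. Thus
\[
a'\to\underbrace{a\cdots b'}_{\text{in }A}\to
\underbrace{b\cdots c'}_{\text{in }B}\to c
\qquad\text{becomes}\qquad
a'\to\underbrace{b\cdots c'}_{\text{in }B}\to
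\underbrace{a\cdots b'}_{\text{in }A}\to c,
\]
and the trees hanging off this path move with their parents.

\begin{lem}[Exchange Lemma]\label{lem:exchange}
Let $F$ be a reduced elimination forest of $G$. With the notation above, suppose
that
\begin{itemize}
\item[(E1)] $G$ has no edge between $A$ and $B$, and
$N(A)\cap N(B)\subseteq N[D(c)]$; and
\item[(E2)] $\wt(a)\leq\wt(b)$ and $\wt(c)\leq\wt(b)$.
\end{itemize}
Then the exchange yields a reduced elimination forest of $G$ that is no wider
than $F$.
\end{lem}

The proof is a direct computation, given in Section~\ref{sec:exchange-proof}.

\section{Using the Exchange Lemma}\label{sec:congestion}

Let $t=(T,\bag)$ be a tree decomposition of $G$ of width at most $k$, and write
$\phi=\phi_t$. Let $F$ be a reduced elimination forest of $G$. If $uv$ is an edge
of $F$, then $\phi(u)$ and $\phi(v)$ lie in the same tree of $T$, by (P2) and
(P3). The path between them is the \emph{route} of $uv$. Following~\cite{BP22},
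the \emph{stain} $S_u$ of a vertex $u$ is the subtree of $T$ formed by $\phi(u)$
and the routes of the edges from $u$ to its children.

Define the \emph{length} of $F$ as the sum of the lengths of the routes of all
its edges. We call $F$ \emph{shortest} if it has the least length among the
reduced elimination forests of $G$ of optimum width. A shortest forest exists by
Lemma~\ref{lem:exists}, and all weights in it are at most $k$.

\begin{lem}[Congestion Lemma]\label{lem:congestion}
If $F$ is shortest, then for every node $x$ of $T$ the number of vertices $u$
with $x\in S_u$ is at most
\[
h(k)=(k+1)(2k+1)(2k^2+1).
\]
\end{lem}

We prove this in three claims. Fix $x$ and let $X=\bag(x)$. The components of
$T-x$ are called \emph{branches}, and a vertex $v$ \emph{lives} in a branch $K$
if $\phi(v)\in K$. By (P2),
\begin{equation}\label{eq:live}
\text{all vertices of a connected set disjoint from $X$ live in one branch.}
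\end{equation}
A \emph{segment} is a downward path of $F$ along which the sets $D(v)\cap X$ and
$N[D(v)]\cap X$ are nonempty and do not change.

\begin{clm}\label{cl:cover}
The vertices $u$ with $x\in S_u$ can be covered by at most $(k+1)(2k+1)$
segments.
\end{clm}

\begin{proof}
If $D(u)\cap X=\emptyset$, then $u$ and its children live in one branch by (P3)
and~\eqref{eq:live}, so $x\notin S_u$. Hence it suffices to cover, for each of
the at most $k+1$ vertices $z\in X$, the path of $F$ from a root down to $z$.
Along this path the sets $D(v)\cap X$ and $N[D(v)]\cap X$ contain $z$ and can
only shrink. Each of them therefore changes at most $k$ times, and the path
splits into at most $2k+1$ segments.
\end{proof}

Now fix a segment $v_1,\ldots,v_m$, listed from the top. For $i<m$, let
\[
C_i=D(v_i)\setminus D(v_{i+1}).
\]
This set is connected by (P3), and it is disjoint from $X$ by the definition of a
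segment. So all its vertices live in one branch, which we denote by $K_i$.

\begin{clm}\label{cl:branches}
There are at most $k$ distinct branches among $K_1,\ldots,K_{m-1}$.
\end{clm}

\begin{proof}
Let $i<m$. Follow a path of $G$ from $v_i$ to $v_m$ inside the connected set
$D(v_i)$, and stop just before it first enters $D(v_m)$. The part traversed lies
in $C_i\cup\cdots\cup C_{m-1}$, so it avoids $X$. Its last vertex belongs to
$N(D(v_m))$ and, by~\eqref{eq:live}, lives in $K_i$. The claim follows, since
$|N(D(v_m))|\leq k$.
\end{proof}

An edge of $F$ \emph{crosses} a branch $K$ if exactly one of its ends lives in
$K$. The next claim is the only place where the minimality of the length is used.

\begin{clm}\label{cl:crossings}
Every branch $K$ is crossed by at most $2k$ edges of the segment.
\end{clm}

\begin{proof}
List the edges of the segment that cross $K$ from top to bottom. Let $a'a$,
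$b'b$, $c'c$ be any three consecutive edges on this list, and let $A$ and $B$ be
the blocks they delimit.

We first check (E1). The block $A$ is the union of the sets $C_i$ with $v_i$ on
the path from $a$ to $b'$, and $B$ is the union of those with $v_i$ on the path
from $b$ to $c'$. No edge of these two paths crosses $K$, while $b'b$ does. Hence
one of the blocks lives entirely in $K$ and the other entirely outside $K$. Both
avoid $X$, so by~\eqref{eq:live} there is no edge between them and all their
common neighbors are in $X$. As $a$ and $c$ lie on one segment,
\[
N(A)\cap N(B)\ \subseteq\ N[D(a)]\cap X\ =\ N[D(c)]\cap X.
\]

Next, we show that the exchange decreases the length. The set $D(v_1)$ is
connected and meets $X$, so by (P2) it is mapped by $\phi$ into the tree of $T$
that contains $x$. For $v\in D(v_1)$, let $d(v)$ be the distance from $\phi(v)$
to $x$. For $u,v\in D(v_1)$, the path from $\phi(u)$ to $\phi(v)$ has length at
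most $d(u)+d(v)$, with equality if and only if it visits $x$. The three old edges
cross $K$, so their routes visit $x$ and have total length
\[
d(a')+d(a)+d(b')+d(b)+d(c')+d(c).
\]
The same sum is an upper bound for the new edges $a'b$, $c'a$, $b'c$. However,
one of $a'b$ and $b'c$ has both ends living in $K$. Its route avoids $x$, so the
bound is strict.

Since $F$ is shortest, the Exchange Lemma implies that (E2) fails:
\[
\text{if }\ \wt(a)\leq\wt(b),\ \text{ then }\ \wt(b)<\wt(c).
\]
Consider the weights of the lower ends of the edges on our list. We have shown
that once this sequence fails to decrease, it increases at every later step. It
therefore consists of a strictly decreasing sequence followed by a strictly
increasing one. All its terms are in $\{1,\ldots,k\}$, because $N(D(v))$ contains
the parent of $v$. So there are at most $2k$ terms.
\end{proof}

\begin{proof}[Proof of the Congestion Lemma]
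For $i<m$, the vertex $v_i$ and all its children other than $v_{i+1}$ belong to
$C_i$, so they live in $K_i$. If $v_{i+1}$ also lives in $K_i$, then
$x\notin S_{v_i}$. Thus $x\in S_{v_i}$ only if $i=m$ or the edge $v_iv_{i+1}$
crosses $K_i$. By Claims~\ref{cl:branches} and~\ref{cl:crossings}, this happens
for at most $1+k\cdot 2k$ vertices of the segment. It remains to sum over the
segments given by Claim~\ref{cl:cover}.
\end{proof}

\section{Constructing the transduction}\label{sec:construction}

\para{MSO transductions.}
We use the definition from~\cite{BP22}; see~\cite{CE12} for background. An
\emph{\mso transduction} is a finite composition of steps of five kinds.
\emph{Coloring} adds a unary predicate with a nondeterministically chosen value.
\emph{Filtering} lets through only the structures that satisfy a given \mso
sentence. \emph{Interpretation} replaces the relations by new ones defined in
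\mso. \emph{Universe restriction} keeps only the elements that satisfy a given
\mso formula. \emph{Copying} makes a fixed number of copies of the structure,
with predicates that mark each layer and relate the copies of each element.

\para{Proving the main result.}
We first encode a shortest forest by a bounded number of sets.

\begin{lem}\label{lem:encode}
For every $k$ there is an \mso formula $\parent(u,v,\bar Z)$, where $\bar Z$ is a
tuple of $3h(k)$ set variables, with the following property. In every tree
decomposition of width at most $k$, some value of $\bar Z$ makes this formula
define the parent relation of an optimum-width elimination forest of the
underlying graph.
\end{lem}

\begin{proof}
Let $F$ be a shortest forest for the given decomposition $(T,\bag)$. Process the
vertices $u$ in order of nondecreasing depth of the top of $S_u$. By (P1), every
earlier stain that intersects $S_u$ contains the top of $S_u$. By the Congestion
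Lemma, fewer than $h(k)$ earlier vertices have such a stain. So we can greedily
color the vertices with $h(k)$ colors in such a way that distinct vertices of the
same color have disjoint stains.

For each color $j$, the tuple $\bar Z$ has three entries:
\begin{itemize}
\item the set $U_j$ of vertices of color $j$;
\item the set $V_j$ of their children in $F$; and
\item the set $E_j$ of edges of $T$ that belong to their stains, where an edge is
represented by its lower node.
\end{itemize}
The formula $\parent(u,v,\bar Z)$ says that, for some $j$, we have $u\in U_j$,
$v\in V_j$, and the nodes $\phi(u)$ and $\phi(v)$ are joined by a path, possibly
of length zero, with all edges in $E_j$. This is expressible in \mso, because
$\phi$, the edges of $T$, and reachability are.

If $u$ is the parent of $v$, then the formula holds with $j$ being the color of
$u$. Conversely, suppose that it holds with some $j$. Then $v$ has a parent $u'$
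of color $j$, and $\phi(v)\in S_{u'}$. The stains of color $j$ are disjoint, so a
path that starts at $\phi(v)$ and uses only edges of $E_j$ stays in $S_{u'}$.
Hence $\phi(u)\in S_u\cap S_{u'}$, and $u=u'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0\leq\ell\leq k$, let $\psi_\ell(\bar Z)$ say that
$\parent(\cdot,\cdot,\bar Z)$ is the parent relation of an elimination forest of
the underlying graph $G$ in which all weights are at most $\ell$. This is an \mso
formula, as transitive closure is expressible in \mso. Let $\psi_{-1}$ be false.

The transduction guesses $\bar Z$ by coloring. It then checks, by filtering, that
all input bags have at most $k+1$ elements and that
\[
\bigvee_{\ell=0}^{k}\Big(\psi_\ell(\bar Z)\ \wedge\
\neg\,\exists\bar Z'\,\psi_{\ell-1}(\bar Z')\Big).
\]
Inputs of width greater than $k$ have no output, and the empty decomposition of
the empty graph passes the test. For every other input, Lemma~\ref{lem:encode}
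shows that $\exists\bar Z'\,\psi_\ell(\bar Z')$ holds exactly when $\ell$ is at
least the treewidth of $G$. So a guess passes if and only if it describes an
optimum-width elimination forest $F$, and at least one guess does.

It remains to output the decomposition induced by $F$. An interpretation marks
the vertices and edges of $G$, and adds the descendant relation of $F$ and the
relation $u\in\{v\}\cup N(D(v))$. We make two copies of the structure. In the
first layer we keep the vertices and edges of $G$. In the second layer we keep
only the vertices, which serve as the new nodes. A final interpretation reads off
incidence within the first layer, the descendant relation within the second, and
bag membership between the two.
\end{proof}

\section{Proof of the Exchange Lemma}\label{sec:exchange-proof}

Let $F'$ be the forest obtained by the exchange, and let $D'$ and $\wt'$ denote
descendant sets and weights in $F'$. Let $P_A\subseteq A$ be the path of $F$ from
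$a$ to $b'$, let $P_B\subseteq B$ be the path from $b$ to $c'$, and put $C=D(c)$.
By the definition of the exchange,
\begin{equation}\label{eq:desc}
D'(v)=
\begin{cases}
D(v)\setminus B & \text{if } v\in P_A,\\
D(v)\cup A & \text{if } v\in P_B,\\
D(v) & \text{otherwise.}
\end{cases}
\end{equation}

\begin{clm}
$F'$ is a reduced elimination forest of $G$.
\end{clm}

\begin{proof}
By~\eqref{eq:desc}, every ancestor--descendant pair that is lost belongs to
$A\times B$. Such pairs are nonadjacent by (E1), so $F'$ is an elimination
forest.

For a vertex $u$, compare the descendant sets of its children in $F$ and in $F'$.
If $u\in P_A$, then the set that contains $C$ loses $B$, in which $u$ has no
neighbor. If $u\in P_B$, then the set that contains $C$ gains $A$. There are no
other changes; for $u=a'$, note that $D'(b)=D(a)$. So $u$ still has a neighbor in
each of these sets.
\end{proof}

\begin{clm}
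We have $\wt'(v)\leq\wt(v)$ for every vertex $v$.
\end{clm}

\begin{proof}
For a vertex set $Y$, let $g(Y)=|N[Y]\setminus N[C]|-|Y|$. By (E1), the sets
$N[A]\setminus N[C]$ and $N[B]\setminus N[C]$ are disjoint. Hence, for all
$A_0\subseteq A$ and $B_0\subseteq B$, the set $N[C\cup A_0\cup B_0]$ is the
disjoint union of $N[C]$, $N[A_0]\setminus N[C]$ and $N[B_0]\setminus N[C]$.
Subtracting $|C|+|A_0|+|B_0|$ from its size gives
\begin{equation}\label{eq:add}
|N(C\cup A_0\cup B_0)|=|N(C)|+g(A_0)+g(B_0).
\end{equation}
Since $D(a)=C\cup A\cup B$ and $D(b)=C\cup B$, condition (E2) says that
\[
g(A)=\wt(a)-\wt(b)\leq 0\qquad\text{and}\qquad g(B)=\wt(b)-\wt(c)\geq 0.
\]
If $v\in P_A$, then $D(v)=C\cup A_0\cup B$ for some $A_0\subseteq A$,
so~\eqref{eq:desc} and~\eqref{eq:add} give $\wt'(v)=\wt(v)-g(B)$. If $v\in P_B$,
then $D(v)=C\cup B_0$ for some $B_0\subseteq B$, and they give
$\wt'(v)=\wt(v)+g(A)$. All other weights are unchanged.
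\end{proof}

These two claims prove the Exchange Lemma, and so complete the proof of
Theorem~\ref{thm:main}.

\section{Conclusions}

We have seen that an optimum-width decomposition suitable for \mso does not have
to be built node by node: every shortest reduced elimination forest will do. The
formulas of Section~\ref{sec:construction} are explicit, so the transduction is
computable from $k$. It can therefore replace the original one in the
applications given in~\cite{BP22}, namely the transduction from graphs of bounded
treewidth to their optimum-width decompositions, and the derivation of a
linear-time algorithm for the problem of Bodlaender and Kloks.

The length argument uses nothing about the width beyond the fact that a suitable
exchange does not increase it. It would be interesting to know whether a similar
choice can shorten the dealternation argument for rankwidth~\cite{KS24}.

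\end{document}
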